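\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{ass}[prop]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{example}[prop]{Example}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\theenumi}{\rm (\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}
\allowdisplaybreaks

\begin{document}
\title{Characterization of the invariant measures of diffusions to which the Malliavin criterion of the Fourth Moment Theorem extends}
\author{Claude}
\date{Autonomous unpublished manuscript}
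\maketitle

\begin{abstract}
Kusuoka and Tudor characterized the convergence in total variation to the invariant measure of a diffusion by a conditional expectation of Malliavin derivatives. We find all the targets for which the conditioning can be omitted when the sequence consists of multiple integrals. They are the Gaussian laws and the multiples of centered chi-squared laws with an integer number of degrees of freedom. No particular form is imposed on the diffusion coefficient. The result holds for every drift when the orders are bounded. For the linear drift it holds for arbitrary orders, and the only moment assumption is the convergence of the variances. If the sequence may spread over a narrow band of chaoses, exactly one more family appears: the beta laws with parameters in $\frac12\mathbb N$.
\end{abstract}

{\bf 2020 AMS Classification Numbers:} 60F05, 60H07, 60J60.

\section{Introduction}

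The Fourth Moment Theorem of Nualart and Peccati \cite{NuPe} reduces the central limit theorem in a fixed Wiener chaos to the convergence of two moments. Nualart and Ortiz-Latorre \cite{NuOr} gave it a form which involves only
\[
\Gamma_F=\langle DF,D(-L)^{-1}F\rangle_H :
\]
multiple integrals $F_m$ of a fixed order are asymptotically standard normal exactly when $\Gamma_{F_m}\to1$ in $L^2$. Nourdin and Peccati made this criterion quantitative by Stein's method \cite{NoPe1}. They also found its analogue for Gamma limits \cite{NoPe2}, where the constant is replaced by an affine function of $F_m$.

Several works carry the criterion to other targets. Let $\mu$ be the invariant measure of a diffusion on an interval, with drift $b$ and squared diffusion coefficient $a$, and put
\begin{equation}\label{crit}
\mathcal E(F)=\frac12a(F)+\big\langle D(-L)^{-1}\{b(F)-\E[b(F)]\},DF\big\rangle_H .
\end{equation}
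For $b(x)=-x$ and centered $F$ this is $\frac12a(F)-\Gamma_F$. The distance from the law of $F$ to $\mu$ was estimated in terms of $\mathcal E(F)$ in \cite{KT1} and \cite{EV}. See \cite{Le,ACP,BCLT} for eigenfunctions of Markov generators, and \cite{APP,Kr} for criteria of higher order. The main theorem of Kusuoka and Tudor \cite[Theorem 4.2]{KT2} states, under boundary and moment conditions, that $F_m$ converges to $\mu$ in total variation if and only if $\E[b(F_m)]\to0$ and
\begin{equation}\label{cond}
\E[\mathcal E(F_m)\mid F_m]\to0\quad\text{in }L^1 .
\end{equation}
Such a conditional expectation can seldom be computed, and it is absent from the Gaussian and Gamma theorems. In Section 5 of \cite{KT2} the authors ask whether it can be omitted for other targets when the $F_m$ are multiple integrals, and they examine two examples. In their Section 6 they take for $a$ a polynomial of degree two, subject to restrictions on its coefficients, and prove that a fixed chaos then has only Gaussian and Gamma limits.

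Our purpose is to answer the question for every diffusion coefficient. The main result, Theorem \ref{main}, is the following. Let $F_m$ be multiple integrals of arbitrary orders, whose laws and variances converge to those of a random variable $X$ with no atom at zero. {\it Then $\Gamma_{F_m}$ is asymptotically a function of $F_m$ if and only if $X$ is Gaussian or has the law of $c(\chi^2_\nu-\nu)$ with $\nu$ an integer.} For these targets the convergence in total variation is equivalent to $\frac12a(F_m)-\Gamma_{F_m}\to0$ in $L^1$, with no bound on the orders or on the fourth moments. For any other target this condition fails along every approximating sequence. Theorem \ref{drift} shows that, for bounded orders, no other choice of the drift enlarges the list. We do not treat a nonlinear drift together with unbounded orders, and we give no rates.

The limits of a fixed chaos have recently been represented as Gaussian polynomials by Herry, Malicet and Poly \cite{HMP} and by Assaad \cite{As}. Assaad also lists the limits which have an exponential moment. For a fixed order, his list already settles the case of a polynomial $a$ of degree two, including the integrality of $\nu$. Our approach does not use these representations, which require bounded orders. Unbounded orders produce limits of a different kind, such as Student laws (Example \ref{student}).

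The proof has two parts. The first applies to all sequences lying in a narrow band of chaoses, and leads to the Gaussian, chi-squared and half-integer beta laws (Theorem \ref{class}). Its idea is that a function whose squared gradient and Laplacian depend only on its value is isoparametric. We adapt to sequences on the Wiener space the Riccati equation for the principal curvatures of the level sets, a classical tool in that subject (see \cite{Wa}, and \cite{Te} for Hilbert spaces). The second part excludes the beta laws and proves the converse implication. It rests on a complex deformation and a monotonicity formula due to Galatan \cite{Ga}, who used them to compare a multiple integral with a normal variable.

The paper is arranged in the following way. Section 2 collects the tools from Malliavin calculus. Section 3 identifies the limiting diffusion coefficient and proves that it is smooth, and Section 4 determines its possible forms. The necessary and sufficient conditions for multiple integrals are in Section 5. Section 6 returns to coefficients of degree two.

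\section{Preliminary: Malliavin operators on a narrow band of chaoses}

We work with an isonormal Gaussian process on an infinite-dimensional separable Hilbert space $H$. As in \cite{N}, $I_n$ denotes the multiple integral of order $n\ge1$, $\mathcal H_n$ the $n$th chaos, $D$ the Malliavin derivative and $L$ the Ornstein--Uhlenbeck operator. Tensors carry the Hilbert--Schmidt norm, and a random variable is called smooth if it belongs to $\mathbb D^\infty$.

By a {\it Gaussian law} we mean a centered nondegenerate one. By a {\it chi-squared law} we mean the law of $c(\chi_\nu^2-\nu)$, with $c\neq0$ and $\nu\ge1$ an integer. We write $F_m\Rightarrow X$ if $F_m\to X$ in law and $\E[F_m^2]\to\E[X^2]<\infty$. This is the convergence for the Wasserstein distance $W_2$, and it makes $(F_m^2)$ uniformly integrable. We fix a smooth nonincreasing function $\theta$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Constants $C$ do not depend on $m$.

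A sequence $(F_m)$, bounded in $L^2$, will be called {\it narrow} if
\[
F_m\in\bigoplus_{k=n'_m}^{n_m}\mathcal H_k,\qquad 1\le n'_m\le n_m,\qquad n'_m/n_m\to1 .
\]
Multiple integrals of arbitrary orders correspond to $n_m'=n_m$. We often omit the index $m$, and we put
\[
\cL=L/n_m,\qquad\nabla=D/\sqrt{n_m},\qquad Y_m=\|\nabla F_m\|^2 .
\]
The chaos expansion gives, for all $j,k\geq0$,
\begin{equation}\label{basic}
\E\|\nabla^k\cL^jF\|^2\le\E[F^2],\qquad \cL F+F\to0\ \text{in }L^2,\qquad\Gamma_F-Y\to0\ \text{in }L^1 .
\end{equation}
For a multiple integral $\cL F=-F$ and $\Gamma_F=Y$. The usual rules for smooth random variables read
\begin{gather}
\E[K\cL G]=-\E\langle\nabla K,\nabla G\rangle,\qquad \cL g(G)=g'(G)\cL G+g''(G)\|\nabla G\|^2,\label{rule1}\\
\cL\nabla=\nabla(\cL+n^{-1}),\qquad \cL\langle G,K\rangle=\langle\cL G,K\rangle+\langle G,\cL K\rangle+2\langle\nabla G,\nabla K\rangle .\label{rule2}
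\end{gather}
The last one holds for tensor-valued $G,K$, and likewise for their tensor product and their partial contractions. In particular we have Bochner's formula
\begin{equation}\label{bochner}
\tfrac12\cL\|\nabla G\|^2=\|\nabla^2G\|^2+\langle\nabla G,\nabla\cL G\rangle+n^{-1}\|\nabla G\|^2 .
\end{equation}
The operator $J_\lambda=\lambda(\lambda-\cL)^{-1}$, $\lambda>0$, is a contraction of $L^1$ and of $L^\infty$. Two applications of $\lambda(J_\lambda-I)=J_\lambda\cL$ give
\begin{equation}\label{yosida}
\|\cL G-\lambda(J_\lambda G-G)\|_1\le\lambda^{-1}\|\cL^2G\|_1 .
\end{equation}

\begin{lemma}\label{ui}
Let $(F_m)$ be narrow. For each $k$, the sequence $\cL^k(F_m^2)$ is bounded in $L^1$. If $(F_m^2)$ is uniformly integrable, so is $(Y_m)$.
\end{lemma}

\begin{proof}
By \eqref{rule2}, $\cL^k(F^2)$ is a linear combination, with bounded coefficients, of a fixed number of terms $\langle\nabla^i\cL^jF,\nabla^i\cL^{j'}F\rangle$. The first claim follows from \eqref{basic}. Operators which contract both $L^1$ and $L^\infty$ preserve uniform integrability. Hence \eqref{yosida}, with $G=F^2$ and $\lambda$ large, shows that $\cL(F^2)$ is uniformly integrable. Finally $Y=\frac12\cL(F^2)+F^2-F(\cL F+F)$, and the last term tends to $0$ in $L^1$.
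\end{proof}

Since the orders are unbounded, hypercontractivity is not available, and we localize instead. Define
\[
\Lambda=\sum_{j,k\ge0}4^{-j-k}\|\nabla^k\cL^jF\|^2,\qquad\chi_M=\theta(\Lambda/M),\qquad M\ge1 .
\]
For each $m$ the series converges in a finite sum of chaoses, so $\Lambda$ is smooth. We have $\E[\Lambda]\le2\E[F^2]$, and the Cauchy--Schwarz inequality gives $\|\nabla\Lambda\|\le4\Lambda$. Thus $\chi_M$ and $\nabla\chi_M$ vanish outside $\{\Lambda\le2M\}$, and
\begin{equation}\label{cut}
\|\nabla\chi_M\|\le C,\qquad\PP(\chi_M\ne1)\le C/M .
\end{equation}

Let $\cA$ be the smallest class of sequences of smooth tensor-valued random variables with the following properties. It contains $(F_m)$ and the bounded numerical sequences. It is stable under $\nabla$ and $\cL$, under sums, tensor products and contractions of two members, and under composition of a scalar member with a function of $C_c^\infty(\R)$. By \eqref{rule1} and \eqref{rule2}, all the operators $\nabla$ and $\cL$ occurring in a member of $\cA$ can be moved onto $F$. Therefore {\it each member of $\cA$ is bounded on $\{\Lambda\le2M\}$, uniformly in $m$}. In particular its norm is tight. The next lemma allows us to differentiate an asymptotic identity.

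\begin{lemma}\label{diff}
If a scalar sequence $G\in\cA$ tends to $0$ in probability, then so do $\|\nabla G\|$, $\cL G$ and $\|\nabla^2G\|$.
\end{lemma}

\begin{proof}
Integration by parts gives
\begin{align*}
\E[\chi_M\|\nabla G\|^2]&=-\E\big[G\,(\chi_M\cL G+\langle\nabla\chi_M,\nabla G\rangle)\big],\\
\E[\chi_M(\cL G)^2]&=-\E\langle\nabla G,\nabla(\chi_M\cL G)\rangle .
\end{align*}
For fixed $M$ all the integrands are uniformly bounded. The first line and \eqref{cut} show that $\|\nabla G\|\to0$ in probability. The second line then gives $\cL G\to0$. It remains to apply this conclusion to $\|\nabla G\|^2$ and to use \eqref{bochner}.
\end{proof}

\section{Stein's identity and regularity of the limiting coefficient}

The following hypothesis is in force in this section and in the next one, up to Theorem \ref{class}.

\begin{ass}\label{ass}
The sequence $(F_m)$ is narrow, $F_m\Rightarrow X$ and $\PP(X=0)=0$. There are Borel functions $\tau_m$ such that $\Gamma_{F_m}-\tau_m(F_m)\to0$ in probability.
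\end{ass}

Let $\mu$ be the law of $X$, and let $S=(l,u)$ be the interior of the convex hull of its support. Since $X$ is centered, $l<0<u$, and the function
\[
T(x)=\E[X;X>x]
\]
is positive on $S$.

\begin{prop}\label{joint}
The law $\mu$ has a density $p$, positive almost everywhere on $S$, and $F_m$ converges to $\mu$ in total variation. With $\tau=T/p$, the pair $(F_m,Y_m)$ converges in law to $(X,\tau(X))$.
\end{prop}

\begin{proof}
It suffices to argue along a subsequence on which $(F_m,Y_m)$ converges in law, say to $(X,Y_\infty)$.

First we show that $Y_\infty>0$ almost surely. For $0<\delta\le1$ let $K=F\chi_M\theta(Y/\delta)$. Since $|\langle\nabla Y,\nabla F\rangle|\le2\|\nabla^2F\|\,Y$, we have
\[
|\langle\nabla K,\nabla F\rangle|\le C_M\big(\sqrt\delta+1_{\{\delta\le Y\le2\delta\}}\big).
\]
Moreover $\E[FK]=\E\langle\nabla K,\nabla F\rangle+o(1)$ by \eqref{basic}. Hence
\[
\E[X^2\wedge1;Y_\infty=0]\le C/M+C_M\big(\sqrt\delta+\PP(\delta\le Y_\infty\le2\delta)\big).
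\]
We let $\delta\to0$, then $M\to\infty$, and use $\PP(X=0)=0$.

Next, for a nonnegative $\psi\in C_c^\infty(0,\infty)$, consider the measures $\pi_m^\psi=\E[\psi(Y_m);F_m\in\cdot\,]$. They converge weakly to $\pi^\psi=\E[\psi(Y_\infty);X\in\cdot\,]$. Taking now $K=\chi_M\psi(Y)/Y$, we get for $g\in C_c^\infty(\R)$
\[
\big|\E[g'(F)\chi_M\psi(Y)]\big|=\big|\E[g(F)(K\cL F+\langle\nabla K,\nabla F\rangle)]\big|\le C_{M,\psi}\|g\|_\infty .
\]
So the measures $\E[\chi_M\psi(Y_m);F_m\in\cdot\,]$ have densities of uniformly bounded variation, supported in a fixed interval. These densities are relatively compact in $L^1(\R)$. By \eqref{cut}, $(\pi_m^\psi)$ is then relatively compact in total variation. Thus $\pi_m^\psi\to\pi^\psi$ in total variation, and $\pi^\psi$ is absolutely continuous. Letting $\psi$ increase to $1_{(0,\infty)}$, we obtain the density $p$ and the convergence of $F_m$ in total variation.

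Suppose that $\psi_1$ and $\psi_2$ have disjoint supports, and let $B_m$ be the inverse image under $\tau_m$ of a small neighborhood of the support of $\psi_1$. Assumption \ref{ass} gives $\pi_m^{\psi_1}(B_m^c)+\pi_m^{\psi_2}(B_m)\to0$. By the convergence in total variation, $\pi^{\psi_1}$ and $\pi^{\psi_2}$ are mutually singular. This means that
\[
\E[\psi_1(Y_\infty)\mid X]\;\E[\psi_2(Y_\infty)\mid X]=0\quad\text{a.s.}
\]
Using countably many such pairs, we see that the conditional law of $Y_\infty$ given $X$ is a Dirac mass. Write $Y_\infty=\tau(X)$. By \eqref{rule1} and Lemma \ref{ui},
\[
\E[\tau(X)g'(X)]=\E[Xg(X)]=\int g'T\,dx,\qquad g\in C_c^\infty(\R).
\]
Both $\tau p$ and $T$ are integrable, so $\tau p=T$ almost everywhere.
\end{proof}

Thus $2\tau$ is the squared diffusion coefficient associated with $\mu$ and the drift $-x$. Note that $T'=-xp$, and that $T$ tends to $0$ at both ends of $S$. Let $\mathcal D$ be the space of smooth functions $g$ on $\R$ with $g'\in C_c^\infty(S)$, and set
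\[
Ag=\tau g''-xg'=(Tg')'/p .
\]

\begin{lemma}\label{core}
For $\lambda>0$, the space $(\lambda-A)\mathcal D$ is dense in $L^1(\mu)$.
\end{lemma}

\begin{proof}
Let $h\in L^\infty(\mu)$ annihilate this space, and put $k(x)=\lambda\int_l^xh\,d\mu$. The choice $g=1$ shows that $k$ tends to $0$ at both ends of $S$. For $\varphi=g'\in C_c^\infty(S)$ we get $\int h\,(T\varphi)'dx=-\int k\varphi\,dx$. This identity extends to absolutely continuous $\varphi$ with compact support in $S$. Replacing $\varphi$ by $\varphi/T$, we find that $h$ has a $C^1$ version with $h'=k/T$. Then $(hk)'=k^2/T+\lambda h^2p$, while $hk$ tends to $0$ at both ends. Hence $h=0$.
\end{proof}

The next proof is a resolvent argument of Trotter--Kato type (compare \cite[Chapter 1]{EK}).

\begin{prop}\label{reg}
The functions $\tau$ and $p$ have positive $C^\infty$ versions on $S$. For every $k\ge0$, the function $v_k=A^k(x^2)$ satisfies $Tv_k'\to0$ at both ends of $S$.
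\end{prop}

\begin{proof}
For $v\in L^1(\mu)$, write $G_m\approx v$ if there are $g_i\in C_b(\R)$ with $g_i\to v$ in $L^1(\mu)$ and $\lim_i\limsup_m\|G_m-g_i(F_m)\|_1=0$. This relation is linear, and it implies $\|G_m\|_1\to\|v\|_{L^1(\mu)}$. Proposition \ref{joint} and Lemma \ref{ui} give
\[
F^2\approx x^2,\qquad\cL(F^2)\approx2\tau-2x^2,\qquad\cL g(F)\approx Ag\quad(g\in\mathcal D).
\]

Suppose that the $G_m$ are smooth, that $G_m\approx v$, and that $\cL^2G_m$ is bounded in $L^1$. By Lemma \ref{core}, choose $g_\lambda\in\mathcal D$ with $\|g_\lambda-\lambda^{-1}Ag_\lambda-v\|_{L^1(\mu)}\le\lambda^{-2}$. Since $J_\lambda$ is a contraction and inverts $I-\lambda^{-1}\cL$, we have $\limsup_m\|J_\lambda G_m-g_\lambda(F_m)\|_1\le\lambda^{-2}$. Then \eqref{yosida} yields
\[
\limsup_m\|\cL G_m-\lambda(g_\lambda(F_m)-G_m)\|_1\le C/\lambda .
\]
It follows that $\lambda(g_\lambda-v)$ is Cauchy in $L^1(\mu)$ as $\lambda\to\infty$, and that its limit $\hat v$ satisfies $\cL G_m\approx\hat v$. Moreover $g_\lambda\to v$ and $Ag_\lambda\to\hat v$ in $L^1(\mu)$. The functions $Tg_\lambda'=\int_l^{\,\cdot}Ag_\lambda\,d\mu$ converge uniformly. Hence $v$ has a $C^1$ version on $S$, with
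\begin{equation}\label{flux}
T(x)v'(x)=\int_l^x\hat v\,d\mu,\qquad\int_S\hat v\,d\mu=0 .
\end{equation}

By Lemma \ref{ui} we may apply this successively to $G=\cL^k(F^2)$. We obtain functions $v_k\in C^1(S)\cap L^1(\mu)$ such that $v_0=x^2$, $v_1=2\tau-2x^2$, and each pair $(v_k,v_{k+1})$ satisfies \eqref{flux}. In particular $\tau$ has a $C^1$ version. It does not vanish in $S$, because $1/\tau=p/T$ is locally integrable. Differentiating \eqref{flux} gives $\tau v_k''=v_{k+1}+xv_k'$. Therefore, if all the $v_k$ are of class $C^j$, they are all of class $C^{j+1}$. So $\tau$ is smooth, and so is $p=T/\tau$, since $T'=-xT/\tau$. The boundary condition is contained in \eqref{flux}.
\end{proof}

\section{The possible diffusion coefficients}

We pass to the coordinate in which the diffusion coefficient is constant. The map $\rho(x)=\int_0^x\tau(y)^{-1/2}dy$ sends $S$ onto an open interval $I$. Let $\xi$ be its inverse, let $w=(p\circ\xi)\,\xi'$ be the density of $\rho(X)$, and put $B=w'/w$. We have $\xi'^2=\tau\circ\xi$ and $w\xi'=T\circ\xi$. In the variable $r=\rho(x)$, the operator $T\frac d{dx}$ becomes $w\frac d{dr}$, and
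\begin{equation}\label{ode}
A=\frac{d^2}{dr^2}+B\frac d{dr},\qquad\xi''+B\xi'+\xi=0 .
\end{equation}

\begin{lemma}\label{riccati}
The function $B$ extends meromorphically to $\mathbb C$, and
\begin{equation}\label{poles}
B'(z)=-c-\sum_j\frac1{(z-z_j)^2} .
\end{equation}
Here $c\ge0$, and $(z_j)$ is an at most countable family in $\R\setminus I$, possibly empty and with repetitions allowed, such that $\sum_j(1+z_j^2)^{-1}<\infty$. In particular the poles of $B$ are real and simple, and their residues are positive integers.
\end{lemma}

\begin{proof}
Fix $r_0\in I$ and an open interval $J\ni\xi(r_0)$ which is relatively compact in $S$. All functions of $F$ below are modified outside $J$ so as to belong to $C_c^\infty(\R)$. For $G,K\in\cA$, write $G\equiv K$ if $\eta(F)\|G-K\|\to0$ in probability for every $\eta\in C_c^\infty(J)$. Such a relation can be multiplied or contracted with a member of $\cA$. A scalar relation can also be differentiated by $\nabla$, $\nabla^2$ or $\cL$: apply Lemma \ref{diff} to $\eta_1(F)(G-K)$, where $\eta_1\in C_c^\infty(J)$ equals $1$ near the support of $\eta$.

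Put $U=\rho(F)$, $N=\nabla U$ and $\Sigma=\nabla^2U$. We regard $\Sigma$ as a symmetric Hilbert--Schmidt operator, and write $\nabla_N$ for the derivative in the direction $N$. Propositions \ref{joint} and \ref{reg} give $Y\equiv\tau(F)$. Hence
\[
\|N\|^2\equiv1,\qquad\cL U\equiv B(U).
\]
Applying $\nabla^2$ and $\cL$ to the first relation, and using \eqref{bochner}, we obtain
\begin{equation}\label{ric}
\nabla_N\Sigma\equiv-\Sigma^2,\qquad\tr\Sigma^2+n^{-1}\equiv-B'(U).
\end{equation}
For $k\ge2$ it follows that $\nabla_N\tr\Sigma^k\equiv-k\tr\Sigma^{k+1}$, whereas $\nabla_NB^{(k-1)}(U)\equiv B^{(k)}(U)$. By induction,
\begin{equation}\label{traces}
\tr\Sigma^{k+1}\equiv\frac{(-1)^k}{k!}B^{(k)}(U),\qquad k\ge2 .
\end{equation}

The probability that $F_m$ lies in a given neighborhood of $\xi(r_0)$ has a positive limit. So we can choose indices $m_i$, and one sample point for each of them, at which $|U-r_0|\le1/i$ and at which the second relation in \eqref{ric} and the relations \eqref{traces} with $k\le i$ hold with error at most $1/i$. List the eigenvalues of the corresponding operators $\Sigma$ by decreasing modulus. The $j$th one is at most $Cj^{-1/2}$ in modulus. By a diagonal extraction, Fatou's lemma and dominated convergence, there are real numbers $\lambda_j$ such that
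\[
\sum_j\lambda_j^2\le-B'(r_0),\qquad\sum_j\lambda_j^{k+1}=\frac{(-1)^k}{k!}B^{(k)}(r_0)\quad(k\ge2).
\]
Consequently $|B^{(k)}(r_0)|\le k!\,|B'(r_0)|^{(k+1)/2}$ for $k\geq1$. Since $r_0$ is arbitrary, $B$ is real analytic on $I$. Summing the Taylor series at $r_0$, we find for small $t$
\[
B'(r_0+t)=-c-\sum_j\frac{\lambda_j^2}{(1+\lambda_jt)^2},\qquad c=-B'(r_0)-\sum_j\lambda_j^2\ge0 .
\]
This is \eqref{poles}, with $z_j=r_0-1/\lambda_j$ for the nonzero $\lambda_j$. By analytic continuation the formula holds on all of $I$, and so no $z_j$ lies in $I$.
\end{proof}

\begin{lemma}\label{reflect}
Let $r_*$ be a finite endpoint of $I$. Then $\xi$ extends holomorphically to a neighborhood of $r_*$ and is even about $r_*$. The function $B$ is odd about $r_*$.
\end{lemma}

\begin{proof}
Changing $F$ into $-F$ if necessary, and translating $r$, we may assume that $r_*=0$ is the left endpoint. Near $0$, $B$ is the sum of $j/r$ and a holomorphic function, where $j\ge0$ is an integer. Hence $w(r)/r^j$ has a positive limit as $r\downarrow0$.

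The indicial roots of the differential equation in \eqref{ode} are $0$ and $1-j$. So it has a holomorphic solution $\xi_0$ with $\xi_0(0)=1$ and $\xi_0'(0)=0$. The function $w(\xi'\xi_0-\xi\xi_0')$ is constant. This constant is zero, because $w\xi'\to0$, $w\xi$ is integrable and $\xi_0'(r)=O(r)$. Thus $\xi$ is a nonzero multiple of $\xi_0$, and
\[
\xi(r)=c_0+c_2r^2+c_3r^3+\cdots,\qquad2(1+j)c_2=-c_0\ne0 .
\]

Let $\mathcal V$ be the linear span of $1$, $\xi$ and the functions $v_k\circ\xi$ of Proposition \ref{reg}. This space is stable under $A$ and contains $\xi'^2$. Each $v\in\mathcal V$ is meromorphic at $0$ and satisfies $r^jv'(r)\to0$. We claim that
\begin{equation}\label{neumann}
\text{every }v\in\mathcal V\text{ is holomorphic at }0,\text{ with }v'(0)=0 .
\end{equation}
If $v$ has a pole of order $d\ge1$, the boundary condition forces $d+1<j$. The leading term of $Ar^{-d}$ is $d(d+1-j)r^{-d-2}$, so $Av$ has a pole of order $d+2$. Iterating, we contradict the bound $d+1<j$. Hence there are no poles. If $v'(0)\ne0$, the boundary condition gives $j\ge1$, and then $Av$ has a pole. This proves \eqref{neumann}.

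Suppose that $\xi$ is not even, and let $c_sr^s$, $s\ge3$, be its first nonzero odd term. We denote even and odd parts by the subscripts $e$ and $o$. From $B=-(\xi''+\xi)/\xi'$ we get $B_e=O(r^{s-3})$. For $v\in\mathcal V$,
\begin{equation}\label{odd}
(Av)_o=(v_o''+B_ov_o')+B_ev_e' .
\end{equation}
If $v_o$ vanishes to exact order $d\ge3$, the parenthesis vanishes to exact order $d-2$, since $d(d-1+j)\ne0$. The last term of \eqref{odd} is always $O(r^{s-2})$.

Now take $v=\xi'^2-4c_2(\xi-c_0)$. Then
\[
v_e=O(r^4),\qquad v_o=4c_2c_s(s-1)r^s+O(r^{s+2}).
\]
For this $v$ the last term of \eqref{odd} is $O(r^s)$, so $(Av)_o$ vanishes to exact order $s-2$. By induction $(A^kv)_o$ vanishes to exact order $s-2k$, as long as $s-2k\geq1$. For $k=(s-1)/2$ this contradicts \eqref{neumann}. Hence $\xi$ is even, and $B$ is odd.
\end{proof}

\begin{theorem}\label{class}
Under Assumption \ref{ass}, $F_m$ converges to $\mu$ in total variation, and $\mu$ is one of the following:
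\begin{enumerate}
\item a Gaussian law;
\item a chi-squared law;
\item the law of a nonzero multiple of a centered beta variable with parameters $\nu/2$ and $\nu'/2$, where $\nu,\nu'\ge1$ are integers.
\end{enumerate}
Each of these laws is the limit of a sequence satisfying Assumption \ref{ass}.
\end{theorem}

\begin{proof}
Up to a translation of $r$ and a change of sign of $F$, there are three possibilities for $I$. In each of them we find $w$, together with an increasing function $\zeta$ such that $A\zeta=-\lambda\zeta$ for some $\lambda>0$.

If $I=\R$, then $B$ has no poles, so $B'=-c$. As $w$ is integrable, $c>0$, and we may assume that $B(r)=-cr$. We take $\zeta(r)=r$. Under $w$ it has a Gaussian law.

If $I=(0,\infty)$, then $B$ is odd and has no poles in $I$, so its only possible pole is $0$. Hence $B(r)=j/r-cr$, with $j\ge0$ an integer, and again $c>0$. Thus $w$ is proportional to $r^je^{-cr^2/2}$. We take $\zeta(r)=cr^2-(j+1)$. Under $w$ it has the law of $\chi^2_{j+1}-(j+1)$.

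If $I=(0,\pi/(2\omega))$, then $B$ is odd about both endpoints. So it has period $\pi/\omega$, and its poles lie among the translates of the endpoints by this period. Let $j,j'\ge0$ be the two residues. From \eqref{poles} and the expansion of $\sin^{-2}$ in partial fractions,
\[
B(r)=j\omega\cot\omega r-j'\omega\tan\omega r-cr .
\]
Periodicity gives $c=0$, so $w$ is proportional to $\sin^j\omega r\,\cos^{j'}\omega r$. We take
\[
\zeta(r)=\sin^2\omega r-\frac{j+1}{j+j'+2}.
\]
Under $w$ it has the centered beta law with parameters $(j+1)/2$ and $(j'+1)/2$.

It remains to show that $\xi$ is proportional to $\zeta$. The functions $\xi,\xi',\zeta,\zeta'$ belong to $L^2(w)$. Hence $\mathcal W=w(\xi'\zeta-\xi\zeta')$ and $\mathcal W'=(\lambda-1)w\xi\zeta$ are integrable, and $\mathcal W$ tends to $0$ at an infinite endpoint. It also tends to $0$ at a finite endpoint, where $\xi'$ and $\zeta'$ vanish. Therefore $(\lambda-1)\int w\xi\zeta=0$. The integral is the covariance of two strictly increasing functions, so it is positive. Thus $\lambda=1$ and $\mathcal W=0$, as required.

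The laws in (i) and (ii) are attained by constant sequences in $\mathcal H_1$ and $\mathcal H_2$. Those in (iii) are attained in the example below.
\end{proof}

\begin{example}[Beta laws]\label{beta}
The construction is a discrete form of the parallel transport map from a Hilbert space of paths onto a compact group, see \cite{TT}. Let $d=\nu+\nu'$. On the unit sphere of $\R^d$ consider
\[
\phi(y)=y_1^2+\dots+y_\nu^2-\frac\nu d,\qquad\text{and put}\qquad\tau(x)=\frac2d\Big(x+\frac\nu d\Big)\Big(\frac{\nu'}d-x\Big).
\]
We identify a skew-symmetric matrix with the vector field it generates on the sphere. Let $E_1,\dots,E_q$ be the matrices $e_ie_j^{\top}-e_je_i^{\top}$, $i<j$. The sum of their squares is the spherical Laplacian, and
\begin{equation}\label{sphere}
\sum_{k=1}^qE_k^2\phi=-2d\,\phi,\qquad\sum_{k=1}^q(E_k\phi)^2=2d\,\tau(\phi).
\end{equation}
These identities remain true when all the $E_k$ are conjugated by the same rotation.

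Extend $(E_k)$ periodically in $k$. With independent standard normal variables $x_k\in\mathcal H_1$, define
\[
O_k=e^{x_1E_1/m}\cdots e^{x_kE_k/m},\qquad y=O_{qm^3}e_1,\qquad G_m=\phi(y).
\]
Put $\hat E_k=O_{k-1}E_kO_{k-1}^{-1}$. Then $\partial_kG_m=m^{-1}\hat E_k\phi(y)$ and $\partial_k^2G_m=m^{-2}\hat E_k^2\phi(y)$. In each of the $m^3$ blocks of $q$ consecutive indices, $O_{k-1}$ varies by $O(1/m)$ in $L^2$. With $\lambda_m=2dm$, \eqref{sphere} therefore gives, in $L^2$,
\[
\sum_k\partial_k^2G_m=-\lambda_mG_m+O(1),\qquad\|DG_m\|^2=\lambda_m\tau(G_m)+O(1).
\]
The matrices $x_k\hat E_k$ are martingale differences. Hence $\sum_kx_k\partial_kG_m=m^{-1}(\sum_kx_k\hat E_k)\phi(y)$ is $O(\sqrt m)$ in $L^2$, and
\[
\|G_m+\lambda_m^{-1}LG_m\|_2=O(m^{-1/2}).
\]
Any limit in law $X$ of the bounded sequence $(G_m)$ thus satisfies $\E[X^{k+1}]=k\E[\tau(X)X^{k-1}]$ for $k\ge1$, and $\E[X]=0$. These relations determine the moments of $X$, which are those of the centered beta law with parameters $\nu/2,\nu'/2$.

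For $m\ge2$, let $F_m$ be the projection of $G_m$ on the chaoses whose order $k$ satisfies $|k/\lambda_m-1|\le m^{-1/4}$. For the other orders, $1+k/\lambda_m\le C\sqrt m\,(1-k/\lambda_m)^2$. So $F_m-G_m$ and $\lambda_m^{-1/2}D(F_m-G_m)$ tend to $0$ in $L^2$. The sequence $(F_m)$ is narrow, $F_m\Rightarrow X$, and $\Gamma_{F_m}-\tau(F_m)\to0$ in $L^1$. For $\nu=\nu'=2$ the limit is uniform.
\end{example}

\section{Necessary and sufficient conditions for multiple integrals}

\subsection{The linear drift}

For a centered nonzero random variable $X\in L^4$, put
\[
\sigma^2=\E[X^2],\qquad\beta=\frac{\E[X^3]}{2\sigma^2},\qquad\Delta(X)=\frac13\E[X^4]-\sigma^4-2\beta^2\sigma^2 .
\]
The polynomial $e(x)=x^2-2\beta x-\sigma^2$ is orthogonal to $1$ and $x$ under the law of $X$. If $X$ has the squared diffusion coefficient $a=2\tau$ for the drift $-x$, Stein's identity $\E[X^{k+1}]=k\E[\tau(X)X^{k-1}]$ gives $\Delta(X)=\E[\tau(X)e(X)]$. Consequently
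\begin{equation}\label{pearson}
\Delta(X)=\frac\alpha2\,\E[e(X)^2]\qquad\text{when}\quad a(x)=\alpha x^2+\alpha_1x+\alpha_0 .
\end{equation}
So $\Delta$ vanishes for Gaussian and Gamma laws, and it is negative for beta laws.

For a multiple integral $F$ one knows that $\Delta(F)\ge0$, see \cite{NoPe2,ACP}. Fatou's lemma goes in the wrong direction to transfer this inequality to a limit. We use instead the deformation of Galatan \cite{Ga}.

Let $F=f(x)\in\mathcal H_n$, where $f$ is a polynomial and $x$ is a standard normal vector of finite dimension. Let $y$ be an independent copy of $x$. For $t\ge0$ define
\begin{gather*}
q=e^{2t/n},\qquad\mathbf z_t=\sqrt{\tfrac{q+1}2}\,x+i\sqrt{\tfrac{q-1}2}\,y,\\
Z_t=e^{-t}f(\mathbf z_t),\qquad Q_t=\frac{e^{-2t}}n\sum_k(\partial_kf(\mathbf z_t))^2 .
\end{gather*}
Thus $Z_0=F$ and $Q_0=\Gamma_F$. If $h(x)\in\mathcal H_k$ with $0\le k\le n$, the generating function of the Hermite polynomials gives $\E|h(\mathbf z_t)|^2=q^k\E[h(x)^2]$ and $\E[h(\mathbf z_t)\mid x]=(\frac{q+1}2)^{k/2}h(x)$. Hence
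\begin{equation}\label{iso}
\E[Z_t]=0,\qquad\E|Z_t|^2=\E[F^2],\qquad\E|h(\mathbf z_t)-h(x)|^2\le(e^{2t}-1)\E[h(x)^2].
\end{equation}
Also $\E|Q_t|\to0$ as $t\to\infty$, because $\sum_k(\partial_kf)^2$ has degree at most $2n-2$. The next lemma is a variant of \cite[Lemma 2.2]{Ga}, with the same proof.

\begin{lemma}\label{galatan}
Let $\psi$ be a smooth function on $\mathbb C$ whose derivatives grow at most polynomially, and suppose that $\bar z\psi_{\bar z}-z\psi_z=j\psi$. Then, for $t>0$,
\[
\frac d{dt}\Big(e^{(2-j)t}\,\E[\psi(Z_t)Q_t]\Big)=-2e^{(2-j)t}\,\E\big[\psi_{\bar z\bar z}(Z_t)|Q_t|^2\big].
\]
\end{lemma}

\begin{proof}
Let $\Psi$ be a smooth function of $\mathbf z=(z_k)$ with derivatives of polynomial growth. Differentiation with respect to the variances gives $\frac d{dt}\E[\Psi(\mathbf z_t)]=\frac{2q}n\sum_k\E[\partial_k\bar\partial_k\Psi]$. Each coordinate of $\mathbf z_t$ satisfies $\E[z_k^2]=1$ and $\E|z_k|^2=q$. By Gaussian integration by parts, $\E[\bar z_k\bar\partial_k\Psi]=\E[\bar\partial_k^2\Psi+q\,\partial_k\bar\partial_k\Psi]$. Therefore
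\[
\frac d{dt}\E[\Psi(\mathbf z_t)]=-\frac2n\sum_k\E\big[\bar\partial_k^2\Psi-\bar z_k\bar\partial_k\Psi\big].
\]
We apply this to $\Psi=\psi(e^{-t}f)\,G$, where $G=\frac1n\sum_k(\partial_kf)^2$ is holomorphic. We use $\sum_k(\partial_k^2f-z_k\partial_kf)=-nf$, and add the derivative of $\Psi$ with respect to $t$. The result is
\[
\frac d{dt}\E[\psi(Z_t)G]=\E\Big[\big(-2\psi_{\bar z\bar z}\overline{Q_t}+2\overline{Z_t}\psi_{\bar z}-Z_t\psi_z-\overline{Z_t}\psi_{\bar z}\big)G\Big].
\]
The last three terms in the parenthesis add up to $j\psi$, and $G(\mathbf z_t)=e^{2t}Q_t$.
\end{proof}

\begin{prop}\label{ineq}
Let $F_m=I_{n_m}(f_m)$, with arbitrary orders, and suppose that $F_m\Rightarrow X$ with $0<\E[X^4]<\infty$. Then $\Delta(X)\ge0$. If $\Delta(X)=0$, then $\Gamma_{F_m}-\beta F_m-\sigma^2\to0$ in $L^1$.
\end{prop}

\begin{proof}
A change of $F_m$ within its chaos which is $o(1)$ in $L^2$ changes $\Gamma_{F_m}$ by $o(1)$ in $L^1$. So we may assume that each $F_m$ depends on finitely many coordinates. For $M\ge1$ put $\theta_M(z)=\theta(|z|^2/M)$ and
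\[
\psi_0=\theta_M,\qquad\psi_1=\bar z\,\theta_M,\qquad\psi_2=\frac2{z^2}\int_0^{|z|^2}(|z|^2-s)\,\theta(s/M)\,ds .
\]
Each $\psi_j$ is smooth and bounded, equals $\bar z^j$ for $|z|^2\le M$, and satisfies $|\psi_j|\le|z|^j$ as well as the hypothesis of Lemma \ref{galatan}. Moreover
\[
(\psi_2)_{\bar z\bar z}=2\theta_M,\qquad|(\psi_j)_{\bar z\bar z}|\le CM^{-1/2}\theta_{2M}\quad(j=0,1).
\]
By \eqref{rule1} and the uniform integrability of $(F_m^2)$,
\begin{equation}\label{initial}
\E[\psi_j(F_m)\Gamma_{F_m}]=\E\Big[F_m\int_0^{F_m}\psi_j(s)\,ds\Big]\longrightarrow\E\Big[X\int_0^X\psi_j(s)\,ds\Big].
\end{equation}
As $M\to\infty$, the right-hand side tends to $\E[X^{j+2}]/(j+1)$.

We integrate Lemma \ref{galatan} for $j=2$ over $(0,\infty)$, at fixed $m$. Together with \eqref{initial}, this gives
\begin{equation}\label{energy}
\limsup_m\,4\int_0^\infty\E[\theta_M(Z_t)|Q_t|^2]\,dt\le\frac13\E[X^4]\qquad\text{for every }M .
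\end{equation}
Next we integrate the lemma for $j=0,1$ over $(0,t)$, and estimate the right-hand side by \eqref{energy} with $2M$ in place of $M$. We obtain, for all $t\ge0$,
\begin{equation}\label{lower}
\big|\E[\theta_M(Z_t)Q_t]-\sigma^2e^{-2t}\big|+\big|\E[\theta_M(Z_t)\overline{Z_t}Q_t]-\beta\sigma^2e^{-t}\big|\le\varepsilon_{m,M},
\end{equation}
where $\lim_M\limsup_m\varepsilon_{m,M}=0$.

Put $K_t=\beta e^{-t}Z_t+\sigma^2e^{-2t}$, $R_t=Q_t-K_t$ and $k(t)=\beta^2\sigma^2e^{-2t}+\sigma^4e^{-4t}$. By \eqref{iso} and \eqref{lower},
\[
\E|K_t|^2=k(t)+\beta^2(\E[F_m^2]-\sigma^2)e^{-2t},\qquad\big|\E[\theta_M(Z_t)\overline{K_t}Q_t]-k(t)\big|\le C\varepsilon_{m,M}e^{-t}.
\]
We expand $|R_t|^2$, and use $\theta_M\le1$, \eqref{energy} and $4\int_0^\infty k(t)\,dt=2\beta^2\sigma^2+\sigma^4$. This yields
\[
\limsup_{M\to\infty}\ \limsup_m\,4\int_0^\infty\E[\theta_M(Z_t)|R_t|^2]\,dt\le\Delta(X).
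\]
Hence $\Delta(X)\ge0$.

Suppose that $\Delta(X)=0$. The last integral increases with $M$, so it tends to $0$ as $m\to\infty$ for every fixed $M$. Applying \eqref{iso} to $f$ and to its partial derivatives, we get $\E|R_t-R_0|\le C\sqrt t$ for $t\le1$. Averaging over $t\in(0,\delta)$, with $\delta\le1$, we find
\[
\E[|R_0|\wedge1]\le C\sqrt\delta+\frac CM+\Big(\frac1\delta\int_0^\delta\E[\theta_M(Z_t)|R_t|^2]\,dt\Big)^{1/2}.
\]
So $R_0=\Gamma_{F_m}-\beta F_m-\sigma^2$ tends to $0$ in probability. By Lemma \ref{ui} it tends to $0$ in $L^1$.
\end{proof}

The weaker inequality $\E[X^4]\ge3\sigma^4$ also follows from \cite[Theorem 1.2]{Ga}. The skewness term is what allows us to reach the Gamma laws and all the beta laws. We can now prove the main result.

\begin{theorem}\label{main}
Let $F_m=I_{n_m}(f_m)$, with arbitrary orders $n_m\ge1$. Suppose that $F_m\Rightarrow X$ and $\PP(X=0)=0$. The following statements are equivalent.
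\begin{enumerate}
\item There are Borel functions $\tau_m$ such that $\Gamma_{F_m}-\tau_m(F_m)\to0$ in probability.
\item $\Gamma_{F_m}-\E[\Gamma_{F_m}\mid F_m]\to0$ in $L^1$.
\item There is an affine function $a$ such that $\frac12a(F_m)-\Gamma_{F_m}\to0$ in $L^1$.
\item $\E[X^4]<\infty$ and $\Delta(X)\le0$.
\item The law of $X$ is Gaussian or chi-squared.
\end{enumerate}
When they hold, $F_m$ converges to $X$ in total variation.
\end{theorem}

\begin{proof}
Since conditional expectation contracts $L^1$, (iii) implies (ii), and (ii) clearly implies (i). Assume (i). Theorem \ref{class} gives the convergence in total variation, and shows that the limit is Gaussian, chi-squared or beta. In the last case $\Delta(X)<0$ by \eqref{pearson}, which contradicts Proposition \ref{ineq}. Hence (v) holds. Finally, (v) implies (iv) by \eqref{pearson}, and (iv) implies (iii) by Proposition \ref{ineq}.
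\end{proof}

For a given target, the theorem takes the form of a dichotomy.

\begin{corollary}\label{dichotomy}
Let $\mu$ be a centered law with finite variance $\sigma^2$ and no atom at zero.
\begin{enumerate}
\item Suppose that $\mu$ is Gaussian or chi-squared, with squared diffusion coefficient $a(x)=2(\beta x+\sigma^2)$. Let $F_m$ be multiple integrals of arbitrary orders with $\E[F_m^2]\to\sigma^2$. Then the convergence to $\mu$ in law, the convergence to $\mu$ in total variation, and the condition $\E|\frac12a(F_m)-\Gamma_{F_m}|\to0$ are equivalent.
\item For any other $\mu$ there is $\varepsilon>0$ with the following property. If $F$ is a multiple integral of any order whose law is within $W_2$-distance $\varepsilon$ of $\mu$, then $\E[|\Gamma_F-g(F)|\wedge1]\ge\varepsilon$ for every Borel function $g$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i), the convergence in law implies the other two properties by Proposition \ref{ineq} and Theorem \ref{main}. Conversely, under the third condition every limit point $X'$ of $(F_m)$ satisfies $\E[X'e^{itX'}]=it\,\E[(\beta X'+\sigma^2)e^{itX'}]$. This differential equation determines the characteristic function of $X'$, so $X'$ has the law $\mu$. If (ii) failed, we would obtain a sequence satisfying (i), but not (v), of Theorem \ref{main}.
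\end{proof}

\subsection{An arbitrary drift}

We now take a target as in \cite[Section 3]{KT2}. The law $\mu$ is centered, has finite variance, and has a continuous positive density $p$ on $S=(l,u)$. The drift $b\in L^1(\mu)$ is continuous on $S$ and has mean zero. It is positive to the left of some point of $S$ and negative to its right. We put $T_b(x)=\int_l^xb\,d\mu$, which is positive on $S$, and $a=2T_b/p$. The functions $a$ and $b$ are extended to Borel functions on $\R$ in any way. We keep the notation $T$ and $\tau=T/p$.

\begin{theorem}\label{drift}
Let $F_m$ be multiple integrals of bounded orders which converge in law to $\mu$. Assume that $a(F_m)$ and $b(F_m)$ are bounded in $L^{1+\varepsilon}$ for some $\varepsilon>0$. Then the quantity $\mathcal E(F_m)$ defined in \eqref{crit} tends to $0$ in $L^1$ if and only if $\mu$ is Gaussian or chi-squared.
\end{theorem}

\begin{proof}
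By hypercontractivity and the Paley--Zygmund inequality, $F_m$ and $Y_m$ are bounded in every $L^q$, $q<\infty$. In particular $F_m\Rightarrow X$, where $X$ has the law $\mu$. We also have $\E[b(F_m)]\to0$. Meyer's inequalities \cite[Chapter 1]{N} give
\begin{equation}\label{meyer}
\|L^{-1}G\|_{\mathbb D^{2,q}}\le C_q\|G\|_q\qquad\text{for centered }G\text{ and }1<q<\infty .
\end{equation}
Put $U=\cL^{-1}(b(F)-\E[b(F)])$. This sequence is bounded in $L^1$, and
\[
\mathcal E(F)=\tfrac12a(F)-\langle\nabla U,\nabla F\rangle .
\]

Assume first that $\mathcal E(F_m)\to0$ in $L^1$. By approximation in $\mathbb D^{2,1+\varepsilon}$, we may replace $U$ by a smooth sequence, bounded in $L^1$, such that
\[
\cL U-b(F)\to0,\qquad\langle\nabla U,\nabla F\rangle-\tfrac12a(F)\to0\qquad\text{in }L^1 .
\]
The function $h=T/T_b$ is positive and of class $C^1$ on $S$. It satisfies
\begin{equation}\label{h}
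\tfrac12ha=\tau,\qquad hb+\tfrac12h'a=(hT_b)'/p=-x .
\end{equation}
Fix a primitive $g$ of $1/h$ and a compact interval $J\subset S$. Take $\eta\in C_c^\infty(S)$ with $0\le\eta\le1$ and $\eta=1$ on $J$. Modify $g$ outside the support of $\eta$ so that $g\in C_c^1(\R)$, and put $V=U-g(F)$. Then $(\eta h)(F)\nabla V=(\eta h)(F)\nabla U-\eta(F)\nabla F$. We take the scalar product with $\nabla\arctan V$ and integrate by parts:
\[
\E\Big[(\eta h)(F)\frac{\|\nabla V\|^2}{1+V^2}\Big]=-\E[\Xi\arctan V],
\]
where
\[
\Xi=(\eta h)(F)\cL U+(\eta h)'(F)\langle\nabla U,\nabla F\rangle+\eta(F)F-\eta'(F)Y .
\]
By \eqref{h}, $\Xi-\eta'(F)(\tau(F)-Y)\to0$ in $L^1$. Both $\E[|\eta'(F)|\tau(F)]$ and $\E[|\eta'(F)|Y]$ converge to $\int|\eta'|T\,dx$, the second one by \eqref{rule1}. Therefore
\[
\limsup_m\E\Big[h(F)\frac{\|\nabla V\|^2}{1+V^2};\,F\in J\Big]\le\pi\int|\eta'|T\,dx .
\]
The left-hand side does not depend on $\eta$. The right-hand side can be made arbitrarily small, because $T$ tends to $0$ at both ends of $S$. Since $V$ is tight, $1_J(F)\|\nabla V\|\to0$ in probability. On $\{F\in J\}$ we have
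\[
h(F)\langle\nabla V,\nabla F\rangle=h(F)\langle\nabla U,\nabla F\rangle-Y .
\]
Hence $1_J(F)(\tau(F)-Y)\to0$ in probability, for every $J$. This is condition (i) of Theorem \ref{main} with $\tau_m=\tau1_S$, so $\mu$ is Gaussian or chi-squared.

Conversely, let $\mu$ be one of these laws, and return to the original $U$. Then $\tau$ is affine, and $Y-\tau(F)\to0$ in every $L^q$, $q<\infty$, by Corollary \ref{dichotomy}. Let $q=1+\varepsilon/2$, and choose $b_i\in C_c^\infty(S)$ with $\int b_i\,d\mu=0$ and $b_i\to b$ in $L^q(\mu)$. Define $g_i\in\mathcal D$ by $g_i'=T_{b_i}/T$. Then $Ag_i=b_i$, so $\cL g_i(F)-b_i(F)\to0$ in $L^q$. From \eqref{meyer} and H\"older's inequality,
\[
\limsup_m\big\|\langle\nabla U,\nabla F\rangle-(\tau g_i')(F)\big\|_1\le C\|b-b_i\|_{L^q(\mu)} .
\]
Each $\tau g_i'$ is bounded, so $\langle\nabla U,\nabla F\rangle$ is uniformly integrable. Moreover $\tau g_i'=T_{b_i}/p$ converges to $a/2$ locally uniformly on $S$. Thus $\mathcal E(F_m)$ tends to $0$ in probability and is uniformly integrable.
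\end{proof}

\begin{remark}
The moment assumption of Theorem \ref{drift} is contained in that of \cite[Theorem 4.2]{KT2}. Hence, in a fixed chaos and whatever the drift, the conditioning in \eqref{cond} can be omitted exactly for the Gaussian and chi-squared targets. Our proof uses the bound on the orders to make $U$ tight. We do not know whether the ``only if'' part remains true for a nonlinear drift and unbounded orders, assuming that the variances converge.
\end{remark}

\section{The case of a diffusion coefficient of degree at most two}

For polynomial coefficients, our results restrict the possible limits themselves, with no hypothesis on $\Gamma_{F_m}$. The following statement removes the conditions on the coefficients imposed in \cite[Section 6]{KT2}, and for $\alpha\le0$ it also removes the bound on the orders. For a fixed order it can be deduced from \cite{As} as well.

\begin{corollary}\label{poly}
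Let $\mu$ be as in Section 5.2, with $b(x)=-x$ and $a(x)=\alpha x^2+\alpha_1x+\alpha_0$ on $S$. Suppose that $F_m=I_{n_m}(f_m)\Rightarrow X$, where $X$ has the law $\mu$. If $\alpha\le0$, or if the orders are bounded, then $\mu$ is Gaussian or chi-squared.

In particular, multiple integrals of arbitrary orders cannot converge in $W_2$ to a centered uniform or beta law, nor to a centered Gamma law whose shape parameter is not in $\frac12\mathbb N$.
\end{corollary}

\begin{proof}
By Tonelli's theorem, $\E|X|^{k+1}=k\E[\tau(X)|X|^{k-1}]$ for $k\ge1$. If $\alpha\le0$, then $\tau(x)\le C(1+|x|)$, so all the moments of $X$ are finite. By \eqref{pearson} we have $\Delta(X)\le0$, and Theorem \ref{main} applies.

Suppose that $\alpha>0$ and that the orders are bounded, so that $X$ again has all its moments. Since $T'/T=-x/\tau$ and $T$ tends to $0$ at the ends of $S$, the polynomial $\tau$ vanishes at each finite endpoint. It is convex and positive on $S$, so $S$ is unbounded. Therefore $\E|X|^{k-1}=o(\E|X|^{k+1})$ as $k\to\infty$. From $\tau(x)\ge\alpha x^2/4-C$ we get $1\ge k(\alpha/4-o(1))$, which is absurd.
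\end{proof}

When the orders are unbounded, the condition $\alpha\le0$ cannot be dropped.

\begin{example}[Student laws]\label{student}
Let $s>1$ and $X=\mathcal N/\sqrt{\gamma_s}$, where $\mathcal N$ is standard normal and $\gamma_s$ is an independent Gamma variable with shape $s$ and scale $1$. Up to a scale factor, $X$ has the Student law with $2s$ degrees of freedom, and $a(x)=2(x^2+2)/(2s-1)$. We show that $X$ is a $W_2$-limit of multiple integrals.

Take independent standard normal vectors $x_k$ in $\R^2$, and set
\[
V_K=\frac1K\prod_{k=0}^{K-1}\exp\Big(\frac{|x_k|^2}{2(s+k)}\Big).
\]
The variable $1/(KV_K)$ is a product of independent beta variables with parameters $(s+k,1)$, so it has the beta law with parameters $(s,K)$. Hence $V_K\to1/\gamma_s$ in law, and
\[
\E[V_K]=\frac{s+K-1}{K(s-1)}\to\frac1{s-1}=\E[1/\gamma_s].
\]
Thus $\sqrt{V_K}\,\mathcal N\Rightarrow X$. Mehler's formula for the monic Hermite polynomials reads
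\[
\sum_{j\ge0}\frac{\varrho^j}{j!}\mathrm{He}_j(x)^2=(1-\varrho^2)^{-1/2}\exp\Big(\frac{\varrho x^2}{1+\varrho}\Big),\qquad0<\varrho<1 .
\]
As $s+k>1$, it shows that $V_K=\sum_iG_i^2$, where each $G_i$ lies in a single chaos, of order $k_i\ge0$. Keep finitely many terms, and choose $n$ larger than their orders. On disjoint sets of new coordinates, take $N_i\in\mathcal H_{n-k_i}$ with unit variance and with law close to that of $\mathcal N$. This is possible by the central limit theorem. Then $\sum_iG_iN_i$ belongs to $\mathcal H_n$, and its law can be made arbitrarily close in $W_2$ to that of $\sqrt{V_K}\,\mathcal N$.

So every Student law with finite variance is a $W_2$-limit of multiple integrals. By Corollary \ref{dichotomy}, no such sequence satisfies $\frac12a(F_m)-\Gamma_{F_m}\to0$, even in probability.
\end{example}

\end{document}
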